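\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Symmetry and strict monotonicity]{Symmetry and strict monotonicity for $p$-Laplacian systems with first order terms in the full range $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positive solutions of cooperative $p$-Laplacian systems in convex symmetric domains are symmetric and have no critical points off the hyperplane of symmetry, for all exponents $p_i>1$. The first order terms may contain any positive power of the gradient, and the domain may be nonsmooth if the sources are positive at the origin. The main tool is a strong comparison principle for equations with a positive source which holds for every $p>1$. It was previously known for $p>3/2$.
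\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the solutions $\bu=(u_1,\dots,u_m)$ of
\begin{equation}\label{S}\tag{$\mathcal S$}
\begin{cases}
-\Delta_{p_i}u_i=f_i(\bu,\n u_i)&\text{in }\Omega,\\
u_i>0&\text{in }\Omega,\\
u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,\dots,m.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain, $p_i>1$, $\Delta_pu=\dv(|\n u|^{p-2}\n u)$, $u_i\in C(\ov\Omega)\cap C^1(\Omega)$, and the equations hold in the sense of distributions. The model case is
\begin{equation}\label{S0}\tag{$\mathcal S_0$}
-\Delta_{p_i}u_i+a_i(u_i)|\n u_i|^{q_i}=h_i(\bu).
\end{equation}
We study symmetry and strict monotonicity by the moving plane method of Alexandrov \cite{A} and Serrin \cite{Se}, as developed by Gidas, Ni and Nirenberg \cite{GNN} and, in nonsmooth domains, by Berestycki and Nirenberg \cite{BN}.

Cooperative semilinear systems were treated by Troy \cite{Troy}. For a single $p$-Laplace equation the method is due to Damascelli, Pacella and Sciunzi \cite{Da,DP,DS1}; see \cite{Br} for an approach by rearrangements and \cite{MSS} for systems of two equations. Our starting point is the work of Esposito, Merch\'an and Montoro \cite{EMM}. They consider \eqref{S0} with $q_i=\max\{1,p_i-1\}$ in a smooth domain which is convex and symmetric in the $x_1$-direction. They prove that solutions in $C^1(\ov\Omega)$ are symmetric and that $\partial_1u_i\ge0$ for $x_1<0$. The strict inequality is obtained when
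\begin{equation}\label{old}
p_i>\frac{2N+2}{N+2}\qquad\text{for every }i.
\end{equation}
Singular solutions and exponents $q_i$ between $\max\{1,p_i-1\}$ and $p_i$ are considered in \cite{BEMV}, again under \eqref{old}.

Condition \eqref{old} comes from the strong comparison and maximum principles of Damascelli and Sciunzi \cite{DS2}, extended to first order terms in \cite{MMS}. These rest on Moser's iteration with the weight $|\n u|^{p-2}$. Recently Le \cite{Le} lowered the threshold in these principles to $3/2$, also in the presence of a first order term. He observed that for $p\le3/2$ the weight need not be locally integrable, and left the range $1<p\le3/2$ open. We settle this range in Theorem \ref{SCP}, by an argument that uses no weighted space.

Our assumptions on the data, denoted by $(hp)$, are the following.
\begin{itemize}
\item[$(i)$] Each $f_i=f_i(\bt,\xi)$ is continuous on $[0,\infty)^m\times\R^N$, even in $\xi_1$, and $C^1$ in $\xi$ for $\xi\ne0$. For every $R>0$ there are a constant $C$ and a bounded nondecreasing function $\omega$, with $\omega(0^+)=0$, such that for $\bt,\bt'\in[0,R]^m$
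\begin{align*}
|f_i(\bt,\xi)-f_i(\bt',\xi)|&\le C(1+|\xi|^{p_i})|\bt-\bt'|,\\
|\xi|\,|\n_\xi f_i(\bt,\xi)|&\le\omega(|\xi|)(1+|\xi|^{p_i}).
\end{align*}
\item[$(ii)$] $f_i(\bt,0)>0$ for $\bt\in(0,\infty)^m$, and $f_i$ is nondecreasing in $t_j$ for $j\ne i$.
\end{itemize}

\begin{theorem}\label{main}
Let $p_1,\dots,p_m>1$ and assume $(hp)$. Let $\Omega$ be a bounded domain, convex in the $x_1$-direction and symmetric with respect to $\{x_1=0\}$. Let $\bu$ solve \eqref{S}, and suppose that for each $i$
\begin{equation}\label{B}
f_i(\mathbf 0,0)>0\qquad\text{or}\qquad\liminf_{x\to\partial\Omega}|\n u_i(x)|>0.
\end{equation}
Then every $u_i$ is even in $x_1$, and
\begin{equation}\label{strict}
\frac{\partial u_i}{\partial x_1}>0\qquad\text{in }\Omega\cap\{x_1<0\}.
\end{equation}
If the assumptions hold in all the coordinate directions, then the origin is the only critical point of $u_i$, and $u_i\in C^2(\Omega\setminus\{0\})$. If $\Omega$ is a ball centered at the origin and the $f_i$ are radial in $\xi$, then $u_i$ is radial and $\partial_ru_i<0$ for $r\neq0$.
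\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$ be as above. Let $a_i$ and $h_i$ be locally Lipschitz on $[0,\infty)$ and $[0,\infty)^m$ respectively, with $h_i$ positive on $(0,\infty)^m$ and nondecreasing in $t_j$ for $j\ne i$. Let $p_i>1$ and $q_i>0$. The conclusions of Theorem \ref{main} hold for the positive solutions of \eqref{S0} vanishing on $\partial\Omega$ in each of these cases:
\begin{itemize}
\item[(a)] $\partial\Omega$ is $C^2$, $\bu\in C^1(\ov\Omega)$, and for each $i$ either $q_i\ge p_i-1$ or $h_i(\mathbf0)>0$;
\item[(b)] $q_i\le p_i$ and $h_i(\mathbf0)>0$ for each $i$, with no regularity assumed on $\partial\Omega$.
\end{itemize}
\end{corollary}

Case (a) contains the main theorem of \cite{EMM} and removes \eqref{old} from it. To our knowledge, \eqref{strict} is new in this generality for $p\le3/2$ even for the single equation $-\Delta_pu=f(u)$. The range $q_i<\max\{1,p_i-1\}$ and nonsmooth domains are not covered by \cite{EMM,BEMV}. We do not know whether \eqref{B} can be dropped.

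The proof compares $u(x)$ with $v(y)$ at two nearby points. Near a critical point the equation forces the second derivatives to be much larger than the gradient, and this excludes a maximum of a suitably penalized difference. Several tools are borrowed. Doubling the variables with different test directions in $x$ and $y$ goes back to Ishii and Lions \cite{IL}, and penalizations by a power larger than $p/(p-1)$ are used in \cite{JLM}. Suprema over balls of variable radius were introduced by Caffarelli \cite{Ca} and adapted to $\Delta_p$ in \cite{LN}. Near $\partial\Omega$ we use a change of unknown in the spirit of \cite{BM,LPR}, together with the argument of \cite{GV} for compact contact sets.

Section \ref{prel} contains the regularity results and the comparison principles. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sym}.

\section{Preliminaries}\label{prel}

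The letters $c,C$ denote positive constants that may change from line to line. Differential inequalities are meant weakly, and $Z_u=\{\n u=0\}$. We fix $p>1$ and set
\[
p'=\frac p{p-1},\qquad V(\xi)=|\xi|^{p-2}\xi,\qquad A(\xi)=DV(\xi)=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
Thus $\Delta_pu=\tr(A(\n u)D^2u)$ where $u$ is $C^2$ and $\n u\ne0$.

For a domain $D$, let $\mathcal G(D)$ be the class of continuous functions $g$ on $D\times\R^N$, of class $C^1$ in $\xi\ne0$, such that $g(x,0)>0$ and, on each compact subset of $D\times\R^N$,
\[
|g(x,\xi)-g(y,\xi)|\le C|x-y|,\qquad|\xi|\,|\n_\xi g(x,\xi)|\le\omega(|\xi|),
\]
with $\omega$ as in $(hp)$. On compact sets such a function satisfies
\begin{equation}\label{glip}
|g(x,\xi')-g(y,\xi)|\le C(|x-y|+\sigma)\quad\text{if }|\xi'-\xi|\le\sigma|\xi|,\ 0\le\sigma\le\tfrac12.
\end{equation}
We consider solutions $z\in C^1(D)$ of
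\begin{equation}\label{eq}
-\Delta_pz=g(x,\n z)\quad\text{in }D,\qquad g\in\mathcal G(D).
\end{equation}
Each component $u_i$ of a solution of \eqref{S} is of this type, with $g(x,\xi)=f_i(\bu(x),\xi)$. Besides the weak comparison principle for $\Delta_p$, we use four standard facts.

\smallskip
\noindent(F1) Solutions of \eqref{eq} are $C^{1,\alpha}_{\rm loc}$ \cite{DB,To}, hence $C^2$ in $D\setminus Z_z$ by Schauder theory.

\smallskip
\noindent(F2) \cite[Theorem 8.18]{GT}. Let $\mathcal A$ be measurable, bounded and uniformly elliptic, let $b$ and $\Lambda$ be bounded, and let $r\le1$. If $0\le w\in W^{1,2}(B_{4r})$ satisfies $-\dv(\mathcal A\n w)+b\cdot\n w+\Lambda w\ge\dv\mathbf h$, then
\[
r^{-N}\int_{B_{2r}}w\le C\Big(\inf_{B_r}w+r\|\mathbf h\|_{L^\infty(B_{4r})}\Big).
\]

\noindent(F3) \cite{Tr}, \cite[Chapter 3]{MZ}. There are $\gamma,C>0$, depending on $N$ and $p$, such that for $w\in C^1(B_r)$ and $L\ge0$
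\begin{align*}
\Big(r^{-N}\int_{B_{r/2}}w^\gamma\Big)^{1/\gamma}&\le C\inf_{B_{r/2}}w&&\text{if }w\ge0,\ -\Delta_pw\ge0,\\
\sup_{B_{r/4}}w&\le C\Big(r^{-N}\int_{B_{r/2}}(w^+)^\gamma\Big)^{1/\gamma}+CL^{\frac1{p-1}}r^{p'}&&\text{if }-\Delta_pw\le L.
\end{align*}

\noindent(F4) Let $v\in C^1$ satisfy $-\Delta_pv\ge G$ with $G$ continuous. If $\varphi\in C^2$, $v-\varphi$ has a local minimum at $y_0$ and $\n\varphi(y_0)\ne0$, then $-\Delta_p\varphi(y_0)\ge G(y_0)$. Otherwise, normalizing $\varphi(y_0)=v(y_0)$, the function $\varphi-|y-y_0|^4+\rho^4$ would violate the weak comparison principle in a small ball $B_\rho(y_0)$. The symmetric statement holds for subsolutions.

\smallskip
The next estimate is essentially that of \cite{DS1}. We prove it because our first order terms are more general.

\begin{theorem}\label{reg}
Let $z$ solve \eqref{eq} and let $x_0\in Z_z$. In some ball $B$ centered at $x_0$ we have $\n z\in W^{1,1}(B)$, $V(\n z)\in W^{1,2}(B)$ and $|Z_z\cap B|=0$.
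\end{theorem}

\begin{proof}
Put $s=|\n z|$ and $F=g(x,\n z)$. Near $x_0$ we have $F\ge c$. Hence, almost everywhere outside $Z_z$,
\begin{equation}\label{hess}
|D^2z|\le Cs^{p-2}|D^2z|^2,\qquad s|\n F|\le Cs+C\omega(s)s^{p-2}|D^2z|^2.
\end{equation}
Let $\beta=(2-p)^+<1$. Let $\Gamma$ be smooth and nondecreasing, with $\Gamma=0$ on $[0,1]$ and $\Gamma=1$ on $[2,\infty)$. Set $\kappa(s)=s^{-\beta}\Gamma(s/\delta)$, so that $s\kappa'\ge-\beta\kappa$.

Outside $Z_z$ we have $-\dv(A\n z_\ell)=\partial_\ell F$, where $z_\ell=\partial_\ell z$ and $A=A(\n z)$. We test with $\zeta^2\kappa(s)z_\ell$, where $\zeta$ is a cutoff function, and sum over $\ell$. Since $\sum_\ell z_\ell\n z_\ell=s\n s$ and $A\n s\cdot\n s\le\sum_\ell A\n z_\ell\cdot\n z_\ell$, we get
\[
c\int\zeta^2\kappa s^{p-2}|D^2z|^2\le C\int\zeta|\n\zeta|\kappa s^{p-1}|D^2z|+\int\zeta^2\kappa s|\n F|.
\]
If $\zeta$ is supported close to $x_0$, then $\omega(s)$ is small on its support. By \eqref{hess} and Young's inequality, the terms on the right containing $D^2z$ can be absorbed. The remaining terms are bounded uniformly in $\delta$. So, in a small ball $B$,
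\[
\int_{B\setminus Z_z}s^{p-2-\beta}|D^2z|^2<\infty.
\]
By \eqref{hess} and the choice of $\beta$, it follows that
\begin{equation}\label{int}
|D^2z|\in L^1(B\setminus Z_z),\qquad s^{p-2}|D^2z|\in L^2(B\setminus Z_z).
\end{equation}
By dominated convergence, the $C^1$ fields $\Gamma(s/\delta)\n z$ and $\Gamma(s/\delta)V(\n z)$ converge as $\delta\to0$ to $\n z$ in $W^{1,1}(B)$ and to $V(\n z)$ in $W^{1,2}(B)$. The derivatives of the limits vanish a.e.\ on $Z_z$. Since $\dv V(\n z)=-F\ne0$, the set $Z_z\cap B$ is null.
\end{proof}

\begin{lemma}\label{cone}
Let $z$ solve \eqref{eq}. If $\partial_1z\ge\kappa|\n z|$ near $x_0$ for some $\kappa>0$, then $\n z(x_0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\n z(x_0)=0$, and let $s$ and $F$ be as above. The function $W=(\partial_1z)^{p-1}$ is comparable to $|V(\n z)|$, and $|\n W|\le Cs^{p-2}|D^2z|$ outside $Z_z$. By \eqref{int} and the same truncation, $W\in W^{1,2}$ near $x_0$. Almost everywhere,
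\[
\partial_1\big(V(\n z)\big)=\mathcal A\n W,\qquad\mathcal A=\frac{(\partial_1z)^{2-p}}{p-1}A(\n z),
\]
and $\mathcal A$ is bounded and uniformly elliptic. Differentiating \eqref{eq} in distributions gives $-\dv(\mathcal A\n W)=\partial_1(F-F(x_0))$. Since $W(x_0)=0$ and $F$ is continuous, (F2) yields
\[
\int_{B_{2r}(x_0)}W=o(r^{N+1})\qquad\text{as }r\to0.
\]
Testing \eqref{eq} with a cutoff function of $B_{2r}(x_0)$ gives instead $cr^N\le Cr^{-1}\int_{B_{2r}(x_0)}W$, a contradiction.
\end{proof}

We now come to the doubling of variables. Set
\[
k=2p',\qquad H(t)=\frac{(t^+)^k}k,\qquad P(x,y)=\e H\Big(\frac{|x-y|}\e-\psi(x)\Big).
\]
Note that $k>2$ and $(k-1)(p-1)=p+1$.

\begin{lemma}\label{double}
Let $\psi\in C^2$ with $|\n\psi|+|D^2\psi|\le Q$, let $K\ge1$, and let $\e>0$ satisfy $K\e\le1$ and $Q\e\le1/2$. Suppose that $u(x)-v(y)-P(x,y)$ has a local maximum at $(x_0,y_0)$, where
\[
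r:=|x_0-y_0|>0,\qquad t:=r/\e-\psi(x_0)\in(0,1].
\]
Assume that $u,v$ are $C^1$ and satisfy $-\Delta_pu\le F$ near $x_0$ and $-\Delta_pv\ge G$ near $y_0$, with $F,G$ continuous. Assume also that $u$ is $C^2$ near $x_0$ or $v$ is $C^2$ near $y_0$. Then, with $C=C(N,p,Q)$,
\begin{equation}\label{key}
(1+K\e)^2G(y_0)-F(x_0)\le CK^2\e\,t^p\Big(1+\frac{\e t}r\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=(x_0-y_0)/r$ and $s=H'(t)=t^{k-1}$. The first order conditions are
\begin{equation}\label{first}
\n u(x_0)=s\big(\nu-\e\n\psi(x_0)\big),\qquad\n v(y_0)=s\nu.
\end{equation}
Define the positive definite matrices
\[
S_1=A\big(\nu-\e\n\psi(x_0)\big)^{1/2},\qquad S_2=(1+K\e)A(\nu)^{1/2}.
\]
They are bounded and $|S_1-S_2|\le CK\e$. The second derivative of $P$ at $(x_0,y_0)$ in the direction $(a,b)\in\R^{2N}$ is
\[
\e H''(t)\Big(\frac{\nu\cdot(a-b)}\e-\n\psi\cdot a\Big)^2+s\,\frac{|a-b|^2-(\nu\cdot(a-b))^2}r-\e s\,D^2\psi\,a\cdot a.
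\]
Let $\Sigma$ be the sum of these quantities over $(a,b)=(S_1e_\ell,S_2e_\ell)$, $\ell=1,\dots,N$. Since $H''(t)=(k-1)s/t$ and $t\le1$,
\begin{equation}\label{Sigma}
\Sigma\le CK^2\e s\Big(\frac1t+\frac\e r\Big).
\end{equation}

Suppose that $u$ is $C^2$ near $x_0$. Put $X(y)=x_0+S_1S_2^{-1}(y-y_0)$ and $\varphi(y)=u(X(y))-P(X(y),y)$. Then $v-\varphi$ has a local minimum at $y_0$, $\n\varphi(y_0)=s\nu$, and
\[
\tr\big(S_2^2D^2\varphi(y_0)\big)=\tr\big(S_1^2D^2u(x_0)\big)-\Sigma.
\]
We multiply by $s^{p-2}$ and use \eqref{first}, the homogeneity of $A$, and (F4). This gives
\[
(1+K\e)^2G(y_0)\le-(1+K\e)^2\Delta_p\varphi(y_0)=-\Delta_pu(x_0)+s^{p-2}\Sigma\le F(x_0)+s^{p-2}\Sigma.
\]
If instead $v$ is $C^2$ near $y_0$, the same inequality follows by touching $u$ from above with $v(X^{-1}(x))+P(x,X^{-1}(x))$. Now \eqref{key} follows from \eqref{Sigma}, because $s^{p-1}=t^{p+1}$.
\end{proof}

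The next proposition says that a gap between $u$ and $v$ away from the critical set allows us to shift one graph in every direction without crossing the other.

\begin{proposition}\label{slide}
Let $B=B_R$, $L\ge1$, $u,v\in C^1(\ov B)$, $F,G\in C(\ov B)$, and let $O\subset B$ be open. Assume that:
\begin{itemize}
\item[(a)] $u\le v$, $|\n u|\le L$, $|\n v|\le L$, $|F|\le L$ and $G\ge1/L$ in $B$;
\item[(b)] $-\Delta_pu\le\chi_OF$ and $-\Delta_pv\ge\chi_OG$ in $B$, $\n u=\n v=0$ in $B\setminus O$, and one of $u,v$ is $C^2$ outside its critical set;
\item[(c)] $F(x)-G(y)\le L\big(|x-y|+v(x)-u(x)+\sigma\big)$ whenever $x,y\in O$, $\sigma\in[0,\frac12]$ and $|\n u(x)-\n v(y)|\le\sigma|\n v(y)|$.
\end{itemize}
There are $\delta,\e_0,C_0>0$, depending only on $N,p,R,L$, such that if $0<\e\le\e_0$ and
\begin{equation}\label{gap}
v-u\ge C_0\e\quad\text{on }\{x\in\ov B:|\n u(x)|\ge\delta\},
\end{equation}
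then $u(x)\le v(y)$ for all $x\in B_{R/2}$ and $|y-x|\le\e$.
\end{proposition}

\begin{proof}
Fix $T\ge1$ such that $H(t)\ge L(t+1)$ for $t\ge T$, and let $C_0=L(T+1)$. Choose a smooth $\psi\le1$ with $\psi=1$ in $B_{R/2}$ and $\psi=-T$ outside $B_{3R/4}$. Let $Q$ bound $|\n\psi|+|D^2\psi|$. It suffices to prove that $u(x)-v(y)\le P(x,y)$ in $\ov B\times\ov B$.

Suppose that $u(x)-v(y)-P(x,y)$ has a positive maximum at $(x_0,y_0)$, and define $r$ and $t$ as in Lemma \ref{double}. Then
\begin{equation}\label{pos}
0\le\e H(t)<u(x_0)-v(y_0)\le Lr-(v-u)(x_0),\qquad r\le\e(t+1).
\end{equation}
Hence $r>0$ and $t<T$, and the latter forces $x_0\in B_{3R/4}$. Moreover $r\le(T+1)\e$ and $(v-u)(x_0)<C_0\e$. So $|\n u(x_0)|<\delta$ by \eqref{gap}, and $\ov{B_r(x_0)}\subset B$ if $\e_0$ is small. The relations \eqref{first} hold with $s=H'(t)$, whatever the sign of $t$.

We next bound $r$ from below. Since $P(x_0,y)$ is nondecreasing in $|y-x_0|$, the number $\mu=v(y_0)$ is the minimum of $v$ on $\ov{B_r(x_0)}$. Comparing $v-\mu$ with a radial $p$-harmonic function in $B_r(x_0)\setminus B_{r/2}(x_0)$, we find $\inf_{B_{r/2}(x_0)}(v-\mu)\le Cr|\n v(y_0)|$. By (F3),
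\begin{equation}\label{hopf}
\Big(r^{-N}\int_{B_{r/2}(x_0)}(v-\mu)^\gamma\Big)^{1/\gamma}\le Crs.
\end{equation}
As $v(x_0)\ge u(x_0)>\mu$, this shows that $s>0$. Thus $t>0$ and $x_0,y_0\in O$. Also $t^{k-1}\le2|\n u(x_0)|<2\delta$, so $t\le1$ if $\delta\le1/2$. Now $(u-\mu)^+\le v-\mu$ in $B_r(x_0)$. Hence \eqref{pos}, \eqref{hopf} and the second estimate in (F3) give
\[
\e t^k/k<u(x_0)-\mu\le C\big(rt^{k-1}+r^{p'}\big).
\]
Therefore either $r\ge c\e t$, or $r^{p'}\ge c\e t^{2p'}\ge c(\e t^2)^{p'}$, as we may take $\e_0\le1$. In both cases
\begin{equation}\label{rlow}
r\ge c\,\e t^2.
\end{equation}

By \eqref{first} and (c) with $\sigma=Q\e$, we have $F(x_0)-G(y_0)\le C_1\e$, where $C_1$ depends only on $N,p,R,L$. Take $K=L(C_1+1)$ and $\e_0\le1/K$. The left side of \eqref{key} is then at least $2K\e/L-C_1\e\ge\e$. So \eqref{key} and \eqref{rlow} give $1\le CK^2t^{p-1}$. Since $t^{k-1}<2\delta$, this is false for small $\delta$.
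\end{proof}

We can now prove the strong comparison and maximum principles. They concern pairs satisfying, for some $\Lambda\ge0$,
\begin{equation}\label{ineq}
u\le v,\qquad-\Delta_pu-g(x,\n u)+\Lambda u\le-\Delta_pv-g(x,\n v)+\Lambda v.
\end{equation}

\begin{theorem}\label{SCP}
Let $p>1$, let $D\subset\R^N$ be a domain and let $g\in\mathcal G(D)$.
\begin{enumerate}
\item Let $u,v\in C^1(D)$ satisfy \eqref{ineq} in every $D'\Subset D$, with $\Lambda$ depending on $D'$. If one of them solves \eqref{eq}, then $u<v$ in $D$ or $u\equiv v$ in $D$.
\item Let $u$ solve \eqref{eq}. Suppose that for every $D'\Subset D$ there is $\Lambda$ such that $u$ and $v=u(\cdot+he_1)$ satisfy \eqref{ineq} in $D'$ for all small $h>0$. Then $\partial_1u>0$ in $D$ or $\partial_1u\equiv0$ in $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we set
\[
w=v-u,\qquad F=g(x,\n u)+\Lambda w,\qquad G=g(x,\n v)-\Lambda w.
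\]

\emph{Part (1).} Let $O=\{w>0\}$. On $D\setminus O$ we have $\n u=\n v$. Near a point of $D\setminus O$ where this gradient is nonzero, \eqref{ineq} gives
\begin{equation}\label{lin}
-\dv(\mathcal A\n w)+b\cdot\n w+\Lambda w\ge0,\qquad\mathcal A=\int_0^1A(\n u+\vartheta\n w)\,d\vartheta,
\end{equation}
with $b$ bounded. By (F2), $w$ vanishes near that point. Consequently
\begin{equation}\label{bdry}
\n u=\n v=0\quad\text{on }\partial O\cap D.
\end{equation}
We must show that $\partial O\cap D$ is empty. Suppose that it contains a point $x_0$, and let $z\in\{u,v\}$ be the solution of \eqref{eq}.

We first discard the part of $u$ and $v$ lying outside $O$. If a continuous $W^{1,1}$ function $\phi$ vanishes on $\partial O$, then $\chi_O\phi\in W^{1,1}$ and $\n(\chi_O\phi)=\chi_O\n\phi$. This follows by approximating $\phi$ with $(|\phi|-\delta)^+\operatorname{sign}\phi$. By Theorem \ref{reg} and \eqref{bdry}, this applies to $\n z$ and $V(\n z)$ in a ball around $x_0$. There the continuous field $\chi_O\n z$ has a symmetric derivative, so it is the gradient of a $C^1$ function $\bar z$. Moreover
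\[
-\Delta_p\bar z=-\dv\big(\chi_OV(\n z)\big)=\chi_O\,g(x,\n z).
\]
Set $(\bar u,\bar v)=(\bar z,\bar z+w)$ if $z=u$, and $(\bar u,\bar v)=(\bar z-w,\bar z)$ if $z=v$. Since $\n w=0$ outside $O$,
\[
\bar v-\bar u=w,\qquad\n\bar u=\chi_O\n u,\qquad\n\bar v=\chi_O\n v.
\]
In particular $V(\n\bar v)-V(\n\bar u)=V(\n v)-V(\n u)$. So \eqref{ineq} gives
\[
-\Delta_p\bar v+\Delta_p\bar u\ge g(x,\n v)-g(x,\n u)-\Lambda w,
\]
and the right side vanishes outside $O$. In either case, $-\Delta_p\bar u\le\chi_OF$ and $-\Delta_p\bar v\ge\chi_OG$.

Since $G(x_0)=g(x_0,0)>0$, conditions (a) and (b) of Proposition \ref{slide} hold for $\bar u,\bar v$ in a smaller ball $B$ centered at $x_0$. Condition (c) follows from \eqref{glip} and $w(y)\le w(x)+C|x-y|$. The set $\ov B\cap\{|\n\bar u|\ge\delta\}$ is a compact subset of $O$, so \eqref{gap} holds for small $\e$. We obtain
\[
\bar v(y)\ge\bar u(x_0)=\bar v(x_0)\qquad\text{for }|y-x_0|\le\e.
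\]
Since $-\Delta_p\bar v\ge0$, (F3) shows that $\bar v$ is constant near $x_0$. This is impossible, because $-\Delta_p\bar v\ge1/L$ in $O\cap B$ and $x_0\in\partial O$.

\emph{Part (2).} The assumptions imply $\partial_1u\ge0$. Suppose first that $\partial_1u(x_0)=0$ at some $x_0\notin Z_u$. Near $x_0$, the function $w/h$ satisfies \eqref{lin} with bounds independent of small $h$. Applying (F2) and letting $h\to0$, we find $\partial_1u\equiv0$ near $x_0$. Hence $w(x_0)=0$ for small $h$. By part (1), $w\equiv0$ in any given domain $D'\Subset D$ containing $x_0$, for all small $h$. Thus $\partial_1u\equiv0$ in $D$.

It remains to consider the case where $\partial_1u>0$ in $D\setminus Z_u$, and to show that $Z_u$ is then empty. Let $x_0\in Z_u$. In a small ball $B=B_R(x_0)$, conditions (a)--(c) hold with $O=B$ and with $L$ independent of small $h$. On the compact set $\ov B\cap\{|\n u|\ge\delta\}$ the derivative $\partial_1u$ is positive. So there is $\kappa>0$ such that $w\ge C_0\kappa h$ on this set for all small $h$. Proposition \ref{slide} with $\e=\kappa h$ gives
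\[
u(x)\le u(x+he_1-\kappa h\nu)\qquad\text{for }x\in B_{R/2}(x_0),\ |\nu|=1.
\]
Letting $h\to0$ we get $\partial_1u\ge\kappa|\n u|$ near $x_0$, which contradicts Lemma \ref{cone}.
\end{proof}

\begin{remark}
Let $z>0$ solve $-\Delta_pz=f(z)$, with $f$ positive and locally Lipschitz on $(0,\infty)$, and take $g(x,\xi)=f(z(x))$. Part (1) is then the strong comparison principle of \cite{DS2,Le}, now for all $p>1$. The hypothesis of part (2) reduces to $\partial_1z\ge0$. We do not obtain the Harnack inequalities of those papers, and the argument says nothing about $p$-harmonic functions.
\end{remark}

The last result of this section controls the difference of two solutions near $\partial\Omega$. Inequalities between vectors are meant componentwise.

\begin{proposition}\label{layer}
Let $\bu$ be as in Theorem \ref{main}. There are $\theta\in(0,1)$ and $\eta,M_0>0$ with the following property. Let $\mathcal R$ be the reflection in a hyperplane $\{x_1=\lambda\}$, let $\bv=\bu\circ\mathcal R$, and let $\Omega'\subset\Omega\cap\mathcal R(\Omega)$ be open, with $\bu\le\bv$ on $\partial\Omega'$. If
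\[
0<M:=\max_j\max_{\ov{\Omega'}}(u_j-v_j)\le M_0,
\]
then, for each $i$, $u_i-v_i\le\theta M$ in $\Omega'\cap\{v_i\le\eta\}$.
\end{proposition}

\begin{proof}
Since $f_i$ is even in $\xi_1$, $\bv$ solves the same equations as $\bu$. Let $K\ge1$ be a large constant, to be fixed below independently of $\lambda$ and $\Omega'$, and let $\phi(t)=2-e^{-Kt}$. On $[0,1/K]$ we have $1\le\phi\le2$, $K/3\le\phi'\le K$ and $\phi''=-K\phi'$. Define
\[
2\eta=\min_i\min\{u_i(x):\max_ju_j(x)\ge1/K\}>0,\qquad\theta=\frac{\phi(\eta)}{\phi(2\eta)},\qquad M_0=\frac1K.
\]
The open set $U=\Omega'\cap\{\max_jv_j<1/K\}$ contains $\Omega'\cap\{v_i\le\eta\}$. We may assume that $U\neq\emptyset$, and it suffices to show that
\[
\tau:=\max_j\max_{\ov U}\frac{u_j-v_j}{\phi(v_j)}\le\frac M{\phi(2\eta)}.
\]
On $\partial U$ the quotients do satisfy this bound. Suppose that it fails for $\tau$, and set $\tilde v_j=v_j+\tau\phi(v_j)$. Then $0<\tau\le1/K$ and $\bu\le\tilde\bv$ in $U$. For some $i$, the set $\mathcal C=\{x\in\ov U:u_i=\tilde v_i\}$ is a nonempty compact subset of $U$.

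Write $p=p_i$, $\xi=\n v_i$ and $\mu=\tau\phi'(v_i)$, so that $0<\mu\le1$ and $\tau\le3\mu/K$. In $U$,
\[
-\Delta_p\tilde v_i=(1+\mu)^{p-1}f_i(\bv,\xi)+(p-1)(1+\mu)^{p-2}K\mu|\xi|^p=:\tilde F.
\]
On $\mathcal C$ we have $\n u_i=(1+\mu)\xi$. By cooperativity and $(hp)$-$(i)$, on $\mathcal C$,
\[
F:=f_i(\bu,\n u_i)\le f_i(\tilde\bv,(1+\mu)\xi)\le f_i(\bv,\xi)+C\mu\big(K^{-1}+\omega(2|\xi|)\big)(1+|\xi|^p).
\]
Therefore, on $\mathcal C$,
\begin{equation}\label{diff}
\frac{\tilde F-F}\mu\ge\frac{(1+\mu)^{p-1}-1}\mu f_i(\bv,\xi)+cK|\xi|^p-C\big(K^{-1}+\omega(2|\xi|)\big)(1+|\xi|^p).
\end{equation}
The constants do not depend on $K$, and the coefficient of $f_i$ lies between two positive constants.

We fix a small $\delta>0$ and then a large $K$, so that the right side of \eqref{diff} is positive for every $i$. If $f_i(\mathbf0,0)>0$ and $|\xi|\le\delta$, the first term is bounded below by a positive constant and dominates the last one. If $f_i(\mathbf0,0)=0$, then $|\xi|>\delta$ in $U$ by \eqref{B}, because $\{\max_ju_j<1/K\}$ shrinks to $\partial\Omega$ as $K\to\infty$. Finally, for $|\xi|>\delta$ the term $cK|\xi|^p$ dominates the others, since $|f_i(\bv,\xi)|\le C(1+|\xi|^p)$ by $(hp)$-$(i)$.

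By continuity, $F<\tilde F$ in a neighborhood of $\mathcal C$. For small $\e>0$, the nonzero function $\varphi=(u_i-\tilde v_i+\e)^+$ has compact support in that neighborhood. Hence
\[
0\le\int_U\big(V(\n u_i)-V(\n\tilde v_i)\big)\cdot\n\varphi=\int_U(F-\tilde F)\varphi<0,
\]
a contradiction.
\end{proof}

\section{Symmetry results for solutions to \eqref{S}: proof of Theorem \ref{main}}\label{sym}

We extend $\bu$ by zero to a uniformly continuous function on $\R^N$. For $\lambda\le0$ we set
\[
T_\lambda=\{x_1=\lambda\},\qquad\Omega_\lambda=\Omega\cap\{x_1<\lambda\},\qquad x_\lambda=(2\lambda-x_1,x_2,\dots,x_N),
\]
\[
\bu_\lambda(x)=\bu(x_\lambda),\qquad M(\lambda)=\max_j\max_{\{x_1\le\lambda\}}(u_j-u_{j,\lambda})\ge0.
\]
The reflection of $\Omega_\lambda$ lies in $\Omega$, and $\bu\le\bu_\lambda$ on $\partial\Omega_\lambda$. The function $M$ is continuous and vanishes when $\Omega_\lambda$ is empty. Let
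\[
\bar\lambda=\sup\{\lambda\le0:M(\lambda')=0\text{ for all }\lambda'\le\lambda\}.
\]

If $\bv\ge\bu$ is a reflection of $\bu$ in some $T_\lambda$ or a translate of $\bu$, then $(hp)$ gives, on compact sets,
\begin{equation}\label{coop}
-\Delta_{p_i}v_i=f_i(\bv,\n v_i)\ge f_i(\bu,\n v_i)-\Lambda(v_i-u_i).
\end{equation}
Thus $u_i$ and $v_i$ satisfy \eqref{ineq} with $g(x,\xi)=f_i(\bu(x),\xi)$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume by contradiction that $\bar\lambda<0$. Then there are $\lambda_n\downarrow\bar\lambda$ with $0<M_n:=M(\lambda_n)\to0$. Along a subsequence, $M_n$ is attained by a fixed component $i$. We write $p=p_i$, $u=u_i$, $v=u_{i,\bar\lambda}$ and $v_n=u_{i,\lambda_n}$.

\smallskip
\emph{Step 1. We have $u<v$ in $\Omega_{\bar\lambda}$, and $\partial_1u>0$ on $(T_{\bar\lambda}\cap\Omega)\setminus Z_u$.}

There is nothing to prove if $\Omega_{\bar\lambda}$ is empty. Otherwise, start from any point of $\Omega_{\bar\lambda}$ and move in the direction $-e_1$ until $\partial\Omega$ is reached. Since $\bar\lambda<0$, the reflection of the endpoint lies in $\Omega$, so $u=0<v$ there. Hence $u\not\equiv v$ in each component of $\Omega_{\bar\lambda}$, and $u<v$ by \eqref{coop} and Theorem \ref{SCP}(1).

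Now let $\bar x\in(T_{\bar\lambda}\cap\Omega)\setminus Z_u$. Clearly $\partial_1u(\bar x)\ge0$. If equality held, then $\n u(\bar x)=\n v(\bar x)\ne0$. By (F1) and \eqref{coop}, $w=v-u$ would be a positive $C^2$ solution of
\[
-\tr(A(\n u)D^2w)+b\cdot\n w+\Lambda w\ge0
\]
in a half ball centered at $\bar x$, with $b$ bounded. Since $w(\bar x)=0$ and $\n w(\bar x)=0$, this contradicts Hopf's lemma.

\smallskip
\emph{Step 2. Localization of the almost maximal points.}

Take $\theta,\eta$ from Proposition \ref{layer}, let $\theta'=(1+\theta)/2$, and consider the nonempty compact sets
\[
E_n=\{x\in\Omega_{\lambda_n}:u(x)-v_n(x)\ge\theta'M_n\}.
\]
For large $n$, that proposition gives $u>v_n>\eta$ on $E_n$. So $E_n$ and its reflection in $T_{\lambda_n}$ lie in the compact set $\mathcal K=\{u\ge\eta\}\subset\Omega$.

Let $\bar x$ be a limit point of a sequence $x_n\in E_n$. Then $\bar x\in\Omega$, $\bar x_1\le\bar\lambda$ and $u(\bar x)\ge v(\bar x)$. By Step 1, $\bar x\in T_{\bar\lambda}$. Since $u(x_n)>v_n(x_n)$, the mean value theorem gives $\partial_1u(\bar x)\le0$. Using Step 1 again, we conclude that
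\begin{equation}\label{crit}
\bar x\in T_{\bar\lambda}\cap\Omega,\qquad\n u(\bar x)=0.
\end{equation}

\smallskip
\emph{Step 3. Doubling of variables.}

Choose $d>0$ such that the closed $d$-neighborhood of $\mathcal K$ lies in $\Omega$, and let $L\ge1$ bound all the $|\n u_j|$ there. Set
\[
C_*=\max_{t\ge0}\big(Lt-H(t)\big)>0,\qquad\e_n=\frac{(1-\theta')M_n}{2C_*}.
\]
Let $(x_n,y_n)$ maximize
\[
\Theta_n(x,y)=u(x)-v_n(y)-\e_nH(|x-y|/\e_n)
\]
over $x\in E_n$, $|y-x|\le d$. With $t_n=|x_n-y_n|/\e_n$ we have
\[
M_n\le\Theta_n(x_n,y_n)\le(u-v_n)(x_n)+\e_n\big(Lt_n-H(t_n)\big).
\]
It follows that $H(t_n)\le Lt_n$, so $t_n$ is bounded. It also follows that $(u-v_n)(x_n)\ge M_n-C_*\e_n>\theta'M_n$. Hence, for large $n$, $(x_n,y_n)$ is an unconstrained local maximum, and
\[
\n u(x_n)=\n v_n(y_n),\qquad|\n u(x_n)|=t_n^{k-1}.
\]
Along a subsequence, $x_n$ and $y_n$ converge to a point $\bar x$ as in \eqref{crit}. In particular $t_n\to0$.

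Let $F=f_i(\bu,\n u)$ and $G_n=f_i(\bu_{\lambda_n},\n v_n)$. Then $G_n(y_n)\to f_i(\bu(\bar x),0)=:2c_0>0$. For every $j$,
\[
u_j(x_n)\le u_{j,\lambda_n}(x_n)+M_n\le u_{j,\lambda_n}(y_n)+C\e_n.
\]
For $j=i$ we also have $u(x_n)\ge v_n(y_n)$. Since the gradients agree, cooperativity and $(hp)$-$(i)$ give
\[
F(x_n)-G_n(y_n)\le C_1\e_n,
\]
with $C_1$ independent of $n$. Fix $K\ge1$ with $2Kc_0\ge C_1+1$.

If $t_n>0$, we apply Lemma \ref{double} with $\psi=0$ and $r=\e_nt_n$. It gives $1\le CK^2t_n^p$, which is false for large $n$.

If $t_n=0$, then $x_n=y_n$ and $v_n(y)\ge v_n(y_n)-C_n|y-y_n|^k$ near $y_n$, where also $-\Delta_pv_n\ge c_0$. In a small ball $B_\rho(y_n)$ we compare $v_n$ with
\[
v_n(y_n)-C_n\rho^k+c\big(\rho^{p'}-|y-y_n|^{p'}\big),
\]
where $c=c(N,p,c_0)>0$ is chosen so that the $p$-Laplacian of this function is $-c_0$. At the center we obtain $c\rho^{p'}\le C_n\rho^k$. This is false for small $\rho$, since $k>p'$.

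Both cases are impossible, so $\bar\lambda=0$.

\smallskip
\emph{Step 4. Conclusion.}

We have shown that $\bu\le\bu_\lambda$ in $\Omega_\lambda$ for all $\lambda\le0$. The same holds for $\bu(-x_1,x_2,\dots,x_N)$, so $\bu$ is even in $x_1$. Moreover, all the components are nondecreasing in $x_1$ in $\Omega_0$. By \eqref{coop} with $\bv=\bu(\cdot+he_1)$, Theorem \ref{SCP}(2) applies to each $u_i$ in each component of $\Omega_0$. The alternative $\partial_1u_i\equiv0$ is excluded, because $u_i$ is positive in $\Omega$ and vanishes on $\partial\Omega$. This proves \eqref{strict}.

Applying the result in every coordinate direction gives $Z_{u_i}=\{0\}$, and then $u_i\in C^2(\Omega\setminus\{0\})$ by (F1). Applying it in every direction gives the statement for the ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $0<q_i\le p_i$, the function $f_i(\bt,\xi)=h_i(\bt)-a_i(t_i)|\xi|^{q_i}$ satisfies $(hp)$. This proves (b).

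In case (a) the gradients are bounded. If $q_i>p_i$, we may therefore replace $|\xi|^{q_i}$ by a radial $C^1$ function that agrees with it on the range of $\n u_i$ and is constant for large $|\xi|$. So $(hp)$ holds again. If $h_i(\mathbf0)>0$, then \eqref{B} is immediate. If $q_i\ge p_i-1$, then $\Delta_{p_i}u_i\le C|\n u_i|^{p_i-1}$ in $\Omega$. Hopf's boundary lemma \cite[Theorem 5.5.1]{PS} states that a positive $C^1$ solution of this inequality has nonzero gradient at any boundary point where it vanishes and an interior sphere exists. Since $\partial\Omega$ is compact and $u_i\in C^1(\ov\Omega)$, \eqref{B} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BM} G. Barles, F. Murat, \emph{Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions}, Arch. Rational Mech. Anal. 133 (1995), 77--101.

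\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BEMV} S. Biagi, F. Esposito, L. Montoro, E. Vecchi, \emph{Symmetry and monotonicity of singular solutions to $p$-Laplacian systems involving a first order term}, arXiv:2203.16242.

\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{Ca} L.A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{Da} L. Damascelli, \emph{Comparison theorems for some quasilinear degenerate elliptic operators and applications to symmetry and monotonicity results}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 493--516.

\bibitem{DP} L. Damascelli, F. Pacella, \emph{Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 689--707.

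\bibitem{DS1} L. Damascelli, B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004), 483--515.

\bibitem{DS2} L. Damascelli, B. Sciunzi, \emph{Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations}, Calc. Var. Partial Differential Equations 25 (2006), 139--159.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983), 827--850.

\bibitem{EMM} F. Esposito, S. Merch\'an, L. Montoro, \emph{Symmetry results for $p$-Laplacian systems involving a first order term}, arXiv:2002.11973.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

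\bibitem{GV} M. Guedda, L. V\'eron, \emph{Quasilinear elliptic equations involving critical Sobolev exponents}, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{JLM} P. Juutinen, P. Lindqvist, J.J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{Le} P. Le, \emph{An improved strong comparison principle for singular $p$-Laplace equations, with applications}, arXiv:2609.07877.

\bibitem{LPR} T. Leonori, A. Porretta, G. Riey, \emph{Comparison principles for $p$-Laplace equations with lower order terms}, Ann. Mat. Pura Appl. 196 (2017), 877--903.

\bibitem{LN} J.L. Lewis, K. Nystr\"om, \emph{Regularity of Lipschitz free boundaries in two-phase problems for the $p$-Laplace operator}, Adv. Math. 225 (2010), 2565--2597.

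\bibitem{MZ} J. Mal\'y, W.P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, Amer. Math. Soc., 1997.

\bibitem{MMS} S. Merch\'an, L. Montoro, B. Sciunzi, \emph{On the Harnack inequality for quasilinear elliptic equations with a first order term}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 1075--1095.

\bibitem{MSS} L. Montoro, B. Sciunzi, M. Squassina, \emph{Symmetry results for nonvariational quasi-linear elliptic systems}, Adv. Nonlinear Stud. 10 (2010), 939--955.

\bibitem{PS} P. Pucci, J. Serrin, \emph{The maximum principle}, Birkh\"auser, 2007.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

\bibitem{Troy} W.C. Troy, \emph{Symmetry properties in systems of semilinear elliptic equations}, J. Differential Equations 42 (1981), 400--413.

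\bibitem{Tr} N.S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
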